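\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=1in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cs}{C_{\mathrm{s}}}
\newcommand{\Ns}{N_{\mathrm{s}}}
\newcommand{\Cn}{C_{\mathrm{ns}}}
\newcommand{\Nn}{N_{\mathrm{ns}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
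\newtheorem{remark}[theorem]{Remark}

\title{Bielliptic Shimura curves with arbitrary level structure prime to the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all geometrically bielliptic and all geometrically hyperelliptic Shimura curves $X_H^D$, where $D>1$ and $H$ is any open subgroup of $\GL_2(\Zh)$ with surjective determinant and level prime to $D$. This extends the results of Ogg, Rotger and Padurariu--Saia on $X_0^D(N)$. Up to conjugacy there are $67$ further bielliptic curves, and $20$ further hyperelliptic curves which are not bielliptic. Along the way we settle the two cases left open by Padurariu and Saia. As an application, $X_1^D(N)$ has finitely many quadratic points whenever $\varphi(N)>2$.
\end{abstract}

\maketitle

\section{Introduction}

A curve of genus at least $2$ over a number field can have infinitely many quadratic points only if it is hyperelliptic or bielliptic \cite[Cor.~3]{HS}. The modular curves with these properties were found by Ogg \cite{Ogg74} and Bars \cite{Bars} among the $X_0(N)$, by Jeon--Kim--Schweizer \cite{JKS} and their predecessors among the intermediate curves, and by Zywina \cite{Zyw} for all congruence subgroups. Here we consider general level structures on Shimura curves. The words hyperelliptic and bielliptic are meant geometrically.

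\begin{definition}
An involution $\sigma$ of a curve $X$ of genus $g\ge2$ is \textbf{special} if $X/\sigma$ has genus $0$ or $1$, that is, if $\sigma$ has $2g+2$ or $2g-2$ fixed points. A curve is \textbf{special} if it has a special involution or has genus at most $1$.
\end{definition}

Let $\OO$ be a maximal order in the indefinite quaternion algebra $B/\Q$ of discriminant $D>1$, and identify $\OO\otimes\Z_p$ with $M_2(\Z_p)$ for $p\nmid D$. Let $H\le\GL_2(\Zh)$ be open, of level prime to $D$, with $-1\in H$ and $\det H=\Zh^\times$. The condition on the determinant says that the Shimura curve $X_H^D/\Q$ is geometrically connected. Over $\mathbb C$ this curve depends only on $G=H\cap\SL_2(\Zh)$: it is the quotient $X_G^D$ of the upper half-plane $\hh$ by $\Gamma_G=\OO^1\cap G$.

\begin{definition}
The groups $G$ obtained in this way are called \textbf{admissible}. Two groups are \textbf{equivalent} if they are conjugate under the groups $\GL_2(\Q_p)$, $p\nmid D$. An automorphism of $X_G^D$ is \textbf{modular} if it is induced by an element of $B^\times$ of positive norm.
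\end{definition}

By strong approximation, replacing an admissible group by an equivalent group does not change the curve.

For $G=\Gamma_0(N)$ we recover $X_0^D(N)$. The hyperelliptic curves in this family were determined by Ogg \cite{Ogg83}. The bielliptic ones were determined by Rotger \cite{Rot} for $N=1$ and by Padurariu and Saia \cite{PS} for $N>1$. The main theorem of \cite{PS} also lists their bielliptic involutions, except for $(D,N)=(6,25)$ and $(10,9)$. Later work treats tetragonal curves $X_0^D(N)$ \cite{MPSS}, and Atkin--Lehner quotients of $X_0^D(N)$ which have genus at most two \cite{PS2} or are hyperelliptic \cite{AH}. (A few of the curves below are such quotients, for instance those attached to normalizers of split Cartan subgroups.) Our main result removes the restriction to $\Gamma_0(N)$. The groups in it are defined in \S\ref{groups}.

\begin{theorem}\label{main}
Let $D>1$, and let $G$ be an admissible group which is not equivalent to any $\Gamma_0(N)$. Up to equivalence, the following statements hold.
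\begin{enumerate}
\item $X_G^D$ has genus at most $1$ if and only if $(D,G)$ is one of
\[(6,S_4(5)),\quad(6,\Nn(5)),\quad(10,I_3^+),\quad(14,\Nn(3)),\quad(15,\Cn(2)).\]
\item $X_G^D$ is bielliptic of genus at least $2$ if and only if $(D,G)$ is one of the $67$ pairs in the second column of Table~\ref{results}. Each of these curves has a modular bielliptic involution.
\item $X_G^D$ is hyperelliptic of genus at least $2$ if and only if $(D,G)$ is one of the $17$ pairs of genus $2$ or $3$ in that column, or one of the $20$ pairs in the third column.
\end{enumerate}
\end{theorem}

In genus at least $6$ the bielliptic involution is unique. For the $29$ bielliptic curves of smaller genus in the table we do not list all bielliptic involutions. Level structures at primes dividing $D$ are not considered.

The proof requires all bielliptic involutions of $X_0^{10}(9)$, so we also complete the theorem of \cite{PS}.

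\begin{theorem}\label{two}
The only bielliptic involution of $X_0^6(25)$ is $w_{150}$. The curve $X_0^{10}(9)$ has exactly three, namely $w_{90}$ and two conjugates of it which are not Atkin--Lehner involutions.
\end{theorem}

We collect background in \S2, bound the index of $G$ in \S3, and prove the geometric lemmas in \S4. The theorems are proved in \S5, as follows.
\begin{itemize}
\item Curves covered by a special curve are special. So at each prime we descend through the subgroups of $\SL_2(\Z_p)$ until the curves cease to be special.
\item Most curves are decided by the number of fixed points of one modular involution. For most of the others, a special involution must descend to a curve whose special involutions are known.
\item Composite levels are reduced to prime power levels by Goursat's lemma.
\end{itemize}
No machine computation is needed beyond the results we quote. In \S6 we deduce the following.

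\begin{theorem}\label{X1}
Let $D>1$, $\gcd(D,N)=1$ and $\varphi(N)>2$. Then $X_1^D(N)$ is bielliptic exactly for $(D,N)=(6,5),(6,11),(26,5)$, and hyperelliptic exactly for $(D,N)=(6,5),(6,7),(14,5)$. It always has finitely many points of degree $2$ over $\Q$.
\end{theorem}

\section{Background on the curves $X_G^D$}

\subsection{Level structures}\label{groups}
We use one symbol for a subgroup of $\GL_2(\Z/n)$, for its preimage in $\GL_2(\Zh)$, and for the determinant one part of that preimage. We adjoin $-1$ to $\Gamma(n)$. We write $\zeta$ for a primitive cube root of unity and $\sgn$ for the sign character of $\GL_2(\F_2)\cong S_3$.
\begin{itemize}
\item $\Cs(n),\Cn(n)$ are the Cartan subgroups and $\Ns(n),\Nn(n)$ their normalizers. For $p\equiv\pm3\pmod 8$, the group $S_4(p)$ is the preimage of $S_4\le\PGL_2(\F_p)$. Elkies' group $S_4(9)$ \cite{Elk} is generated by the scalars and a lift of $\GL_2(\F_3)$. The group $V(7)$ is the preimage of a four-group in $\PGL_2(\F_7)$ not contained in $\PSL_2(\F_7)$.
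\item Let $p$ be odd and let $U(p)$ be a Cartan subgroup or its normalizer. The group $U^\sharp(p^2)$ is generated by the scalars, an isomorphic lift of $U(p)$, and the $1+px$ with $x$ orthogonal to the Cartan subalgebra for the trace form.
\item For $d\mid\frac{p-1}2$, the group $\Delta_d(p)\le\Gamma_0(p)$ consists of the matrices whose upper left entry $a$ is a $d$th power modulo $p$.
\item For $q\in\{2,3,4\}$, a power of $p$, the group $I_q^\pm$ is the kernel of the homomorphism
\[\lambda^\pm:\Gamma_0(p)\cap\SL_2(\Zh)\to\Z/q,\qquad\sm ab{pc}d\mapsto d(b\pm c).\]
We write $I_2=I_2^\pm$. For elements of $\Gamma_0(p)$, the letters $a,b,c,d$ always have this meaning, and we put $T=\sm1101$, $L=\sm10p1$.
\item Write $M_2(\Z_2)=\Z_2[\zeta]\oplus\Z_2[\zeta]j$ with $j^2=1$ and $jx=\bar xj$. For $q=4,8,16$, the group $R_q$ consists of the $x+yj$ of determinant $1$ with $4\mid y$ and $x\in\mu_6$ modulo $q$. Thus $R_4=\Cn(4)$, and $R_4/R_{16}$ is cyclic of order $4$.
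\item $K=\Cn^\sharp(9)\cap\Gamma(3)$, and $E\le\Gamma_0(5)$ is given by $\sgn=\left(\frac a5\right)$. The subgroup $J$ of index $3$ in $I_3^+$ is constructed in \S\ref{three}.
\end{itemize}
The groups in Theorem~\ref{main} are admissible. This is clear for those defined in $\GL_2$ with surjective determinant. For the others, adjoin the matrices $\diag(1,u)$ to $I_q^\pm$, adjoin $\sqrt{-3}$ and $j$ to $R_8$, and adjoin the scalars and a normalizing involution of determinant $-1$ to $K$ and $J$.

If $G$ is admissible, then so is its projection to any set of primes: project the elements of $H$ which have determinant $1$ at the other primes. In particular the projections $G_p\le\SL_2(\Z_p)$ are admissible, and we may assume that the levels of $G$ and $H$ have the same prime factors.

\subsection{CM points and Atkin--Lehner involutions}
Let $e_2,e_3$ be the numbers of elliptic points of order $2,3$ on $X^D=X_0^D(1)$. Let $i$ be the index of $G$, and let $\nu_2,\nu_3$ be the numbers of cosets of $G$ fixed by an element of order $4,3$ of $\SL_2(\Z)$. Then
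\[g(X_G^D)=1+\frac{\varphi(D)\,i}{12}-\frac{e_2\nu_2}4-\frac{e_3\nu_3}3.\]

The fixed points of $w_m$ on $X_0^D(N)$ are CM points of discriminant $-4m$, or $-m$ if $m\equiv3\pmod4$, or $-4$ if $m=2$. They are counted by class numbers \cite[p.~283]{Ogg83}. Table~\ref{fixed} gives the counts that we need on $X^D$. An entry $k+l$ means that $l$ points have discriminant $-4m$ and $k$ have the other discriminant. If $DN$ is odd and $m\equiv3\pmod 4$, the two kinds occur in the ratio $h(-m):h(-4m)$, which is $1:1$ for $m\equiv7\pmod8$.

\begin{longtable}{|l|l||l|l|}
\caption{Numbers of fixed points on $X^D$}\label{fixed}\\\hline
$D$&&$D$&\\\hline
6&$w_2:2+0,\ w_3:2+0,\ w_6:2$&38&$w_2:2+0,\ w_{19}:2+0,\ w_{38}:6$\\
10&$w_2:0+2,\ w_5:2,\ w_{10}:2$&46&$w_2:2+2,\ w_{23}:0,\ w_{46}:4$\\
14&$w_2:2+2,\ w_7:0,\ w_{14}:4$&58&$w_2:0+2,\ w_{29}:6,\ w_{58}:2$\\
15&$w_3:2+2,\ w_5:0,\ w_{15}:2+2$&35&$w_7:2+2,\ w_{35}:2+6$\\
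21&$w_3:0,\ w_7:2+2,\ w_{21}:4$&39, 55&$w_D:4+4$\\
22&$w_2:2+0,\ w_{11}:2+0,\ w_{22}:2$&51&$w_{51}:2+6$\\
26&$w_2:0+2,\ w_{13}:2,\ w_{26}:6$&57&$w_{19}:2+6$\\
33&$w_3:2+2,\ w_{11}:0,\ w_{33}:4$&62, 65, 69, 94&$w_D:8$\\
34&$w_2:0,\ w_{17}:4,\ w_{34}:4$&85&$w_{17}:8$\\
&&106, 118&$w_D:6$\\\hline
\end{longtable}

\begin{lemma}\label{count}
Suppose that $H$ contains the scalars and has level prime to $DN$, and let $\chi$ be the permutation character of $\GL_2(\Zh)/H$. The $w_m$ with $m\parallel DN$ act on $X^D_{H\cap\Gamma_0(N)}$ as commuting involutions over $\Q$. Above a fixed point $y\in X_0^D(N)$, the involution $w_m$ has $\chi(\sqrt{-m})$ fixed points, with two exceptions: the number is $\chi(1+\sqrt{-1})$ in discriminant $-4$, and $\frac13(\chi(\sqrt{-3})+2\chi(1-\zeta))$ in discriminant $-3$.
\end{lemma}
\begin{proof}
The map $w_m$ is right translation by an adele, supported at the primes dividing $m$, whose square is central. Let $\Gamma_y$ be the unit group of the CM order of $y$. The fibre above $y$ is $\Gamma_y\backslash\GL_2(\Zh)/H$, and $w_m$ acts on it through an element $\gamma$ of norm $m$ in that order. The number of fixed points is therefore the average of $\chi$ over $\gamma\Gamma_y$.
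\end{proof}

For the double covers given by $\Cn(n)\subset\Nn(n)$ and by $\Ns(3)\subset\Nn(3)$, we write $w_m'$ for the product of $w_m$ with the covering involution. Together $w_m$ and $w_m'$ have twice as many fixed points as $w_m$ has on the lower curve. (Here $\Nn(2)=\GL_2(\F_2)$.)

\begin{remark}\label{coset}
Let $G\subset G'$ and let $\tau$ be a modular involution of $X^D_{G'}$. Suppose that $\gamma$ induces $\tau$ and normalizes $G$, and that every point of $\hh$ above a fixed point of $\tau$ is fixed by an element of the single coset $\gamma\Gamma_G$. Then $\gamma$ fixes every point of $X_G^D$ above a fixed point of $\tau$. Conversely, if $\gamma$ fixes all these points and the cover is \'etale, then every element of $\gamma\Gamma_{G'}$ with a fixed point in $\hh$ lies in $\gamma\Gamma_G$.
\end{remark}

\begin{lemma}\label{fricke}
Let $q\in\{2,3,4\}$ be a power of $p\nmid D$, and let $m=pm'$ with $1<m'\mid D$ and $m'\equiv\mp1\pmod q$. Then $w_m$ lifts from $X_0^D(p)$ to an involution of $X^D_{I_q^\pm}$ which fixes every point above a fixed point of $w_m$.
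\end{lemma}
\begin{proof}
The fixed points come from elements of trace $0$ and norm $m$. At $p$ such an element has the form $T^x\omega T^{-x}=T^xL^{-xc/b}\omega$, where $\omega=\sm0b{pc}0$ and $-bc=m'$. We have $\lambda^\pm(T^xL^{-xc/b})=x(1\pm m')=0$. The matrices $\omega$ normalize $I_q^\pm$ and differ by diagonal matrices, which lie in $I_q^\pm$. Now apply Remark~\ref{coset}.
\end{proof}

\subsection{The special curves $X_0^D(N)$}

\begin{theorem}[\cite{Ogg83}, {\cite[Thm.~7]{Rot}}, \cite{PS}]\label{known}
\leavevmode
\begin{enumerate}
\item The special curves $X^D$ are as follows.
\begin{itemize}
\item Genus at most $2$: $D=6,10,14,15,21,22,26,33,34,38,46,58$.
\item Hyperelliptic of genus $3$: $D=35,39,51,55,57,62,69,82,94$. The bielliptic involution is $w_m$ with $m=7,13,3,5,57,2,3,82,2$ respectively.
\item Hyperelliptic of genus $4$: $D=74,86$. Hyperelliptic of larger genus: $D=87$, $93$, $95$, $111$, $119$, $134$, $146$, $159$, $194$, $206$.
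\item Bielliptic of genus $4$: $D=106,118$.
\item Bielliptic of larger genus: $D=65,122,129,143,166,215,314$ (by $w_D$), $77$ (by $w_{11},w_{77}$), $85$ (by $w_{17}$), $115$ (by $w_{23}$), $178$ (by $w_{89}$), $202$ (by $w_{101}$), and $D=210,330,390,462,510,546$.
\end{itemize}
In genus at least $3$ the hyperelliptic involution is $w_D$, except that it is $w_{19},w_{41},w_{31}$ for $D=57,82,93$.
\item For $N>1$, the curve $X_0^D(N)$ is special exactly for the following $D:N$.
\begin{align*}
&6:5,7,11,13,17,19,23,25,29,31,37,41,43,47,71;\\
&10:3,7,9,11,13,17,19,23,29,31;\quad14:3,5,13,19;\quad15:2,4,7,8,11,13,17;\\
&21:2,4,5,11;\quad22:3,5,7,17;\quad26:3,5;\quad33:2,5,7;\\
&34:3;\quad35:2,3;\quad38:3;\quad39:2,4;\quad46:5.
\end{align*}
The genus is $1$ for $(6,5),(6,7),(6,13),(10,3),(10,7)$. The hyperelliptic cases, all of genus at least $3$, are $(6,11)$, $(6,19)$, $(6,29)$, $(6,31)$, $(6,37)$, $(10,11)$, $(10,23)$, $(22,3)$, $(22,5)$, by $w_{DN}$; $(14,3)$, $(14,5)$, $(15,2)$, $(15,4)$, $(26,3)$, $(39,2)$, by $w_D$; and $(6,17)$, $(10,13)$, $(10,19)$, $(21,2)$, by $w_{34},w_{65},w_{38},w_7$. The rest are bielliptic of genus at least $5$. Except possibly for $(6,25)$ and $(10,9)$, the bielliptic involutions are the $w_m$ tabulated in \cite[\S5]{PS}.
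\end{enumerate}
\end{theorem}

The list of candidates in \cite[\S5]{PS} omits $D=93$. This is harmless. Proposition~\ref{bound} leaves only $X_0^{93}(2)$, which has genus $15$, and $w_{31}$ has $24$ fixed points on it, so Corollary~\ref{tests}(a) applies.

\section{Points over finite fields}

The following bound is obtained by Ogg's method \cite{Ogg74}; compare \cite[Prop.~6]{Rot}.

\begin{proposition}\label{bound}
Let $G$ be admissible of level $N$ and index $i$, and suppose that $X_G^D$ is special. If $DN$ is prime to $\ell=2,3,5,7$, then $\varphi(D)\,i\le216,216,228,256$ respectively.
\end{proposition}
\begin{proof}
The curve $X_H^D$ has good reduction at $\ell$. Twist its reduction over $\F_{\ell^2}$ by the diamond operator at $\ell$, so that the supersingular points become rational \cite{Iha}, \cite[\S11]{Car}. These points form a class set for the definite algebra of discriminant $D\ell$. By the mass formula, the number $n$ of rational points of the twist satisfies $n\ge(\ell-1)\varphi(D)i/12$.

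If $g\ge6$, the special involution is unique by the Castelnuovo--Severi inequality. It is therefore rational and commutes with the diamond operator. So the twist is a double cover of a curve of genus at most $1$, and $n\le2(\ell+1)^2$. If $g\le5$, Ihara's inequality \cite{Iha}
\[n\le q+1+\tfrac12\Big(\sqrt{(8q+1)g^2+4(q^2-q)g}-g\Big),\qquad q=\ell^2,\]
gives $n\le18,36$ for $\ell=2,3$, and Weil's gives $n\le76,120$ for $\ell=5,7$. In all cases $n\le18,36,76,128$.
\end{proof}

\section{Coverings and involutions of algebraic curves}

A curve covered by a special curve is special \cite[Prop.~1]{HS}. We need a more precise statement. Call a curve \textbf{rigid} if it has an involution with at least $8$ fixed points. Hyperelliptic curves of genus at least $3$ and bielliptic curves of genus at least $5$ are rigid.

\begin{lemma}\label{descent}
Let $f:X\to Y$ have degree $d$, let $\sigma$ be a special involution of $X$, and let $\tau$ be an involution of $Y$ with $r\ge8$ fixed points. Then $\sigma$ descends to a special involution of $Y$. This involution commutes with $\tau$, and equals $\tau$ if $r>8$.
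\end{lemma}
\begin{proof}
Assume that $f\sigma\ne\tau f$. Give $H^0(X,\Omega^1)$ its usual Hermitian form. Then $\sigma^*=-1+2\langle\,\cdot\,,u\rangle u$, where $u$ is zero or a unit vector. Let $V=f^*H^0(Y,\Omega^1)$, and let $t$ act as $\tau^*$ on $V$ and as $0$ on $V^\perp$. Its trace is $1-r/2$. By the Lefschetz formula, the number of coincidences of $f\sigma$ and $\tau f$ is
\[2d\,(1-\operatorname{tr}(\sigma^*t))=d\,(4-r-4\langle tu,u\rangle).\]
This is nonnegative, so $r=8$ and $tu=-u$. Hence $u\in V$, and $\sigma^*$ preserves $V$ and commutes with $t$. The function field of $Y$ is generated by the functions $x=\omega_1/\omega_2$ and $dx/\omega_2$ with $\omega_1,\omega_2\in V$, so $\sigma$ descends. The quotient of $Y$ is covered by $X/\sigma$ and so has genus at most $1$.
\end{proof}

Part (a) of the next result is essentially \cite[Lemma 4.3]{BKS}.

\begin{corollary}\label{tests}
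Let $X$ have genus $g\ge2$ and a special involution $\sigma$, and let $X\to Y$ have degree $d$.
\begin{enumerate}
\item[(a)] An involution of $X$ with more than $8$ fixed points equals $\sigma$. In particular $\sigma$ is unique, hence central, if $g\ge6$ or if $X$ is hyperelliptic with $g\ge4$.
\item[(b)] If $\sigma$ descends to a bielliptic involution $\tau$ of $Y$, then $X\to Y$ is \'etale and abelian, and $\sigma$ fixes every point above a fixed point of $\tau$.
\item[(c)] If $Y$ is rigid and $X\to Y$ is not Galois, then $Y$ is hyperelliptic and $\sigma$ lifts the hyperelliptic involution. Above a Weierstrass point, $\sigma$ fixes on average at least $d\,\frac{g(Y)-1}{g(Y)+1}\ge\frac d2$ points.
\item[(d)] Let $g\ge6$ and let $X\to Y$ be cyclic of degree $3$. Then the cover has at most $6$ branch points, and $\sigma$ fixes every point above a fixed point of the involution it induces on $Y$. If $Y$ is hyperelliptic of genus at least $4$, the cover is not \'etale.
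\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take $f=\mathrm{id}$ in Lemma~\ref{descent}. In (b), the cover is pulled back from the isogeny $X/\sigma\to Y/\tau$, and so $2g-2=d(2g(Y)-2)$. Part (c) follows from the lemma, part (b) and Riemann--Hurwitz. In (d), the covering group commutes with $\sigma$ and has at most $3$ fixed points on $X/\sigma$. An involution commuting with a $3$-cycle fixes the three points it moves. In the excluded case $\sigma$ would therefore have $2g+10$ fixed points.
\end{proof}

The next lemma adapts arguments of Rotger \cite[Thm.~4, Lemma 5]{Rot}.

\begin{lemma}\label{klein}
Let $W$ be a four-group of automorphisms of $X$, and let $\sigma\notin W$ be a special involution commuting with $W$.
\begin{enumerate}
\item[(a)] If $\sigma$ is hyperelliptic, each involution in $W$ has at most $4$ fixed points. If $\sigma$ is bielliptic, one of them has none.
\item[(b)] If $X$, $W$ and $\sigma$ are defined over $F$, then the number of $F$-rational fixed points of each involution in $W$ is divisible by $4$.
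\end{enumerate}
\end{lemma}
\begin{proof}
The group $W$ acts faithfully on $X/\sigma$, and in genus $1$ it contains a nontrivial translation. This gives (a). Stabilizers of points are cyclic, so the orbits of $\langle W,\sigma\rangle$ have length $4$ or $8$. This gives (b).
\end{proof}

An automorphism of $X_G^D$ which lifts a modular automorphism of $X_{G'}^D$, for $G\subset G'$, is again modular. We can then use the following.

\begin{lemma}\label{central}
Suppose that $X_G^D$ has genus at least $6$ and a special involution induced by $\gamma\in B^\times$. If $p\nmid D$ and $h\in\GL_2(\Z_p)$ normalizes $G$, then $h\gamma h^{-1}\gamma^{-1}\in G$.
\end{lemma}
\begin{proof}
By Shimura's reciprocity law \cite[Ch.~9]{Shi}, the adelic normalizer of $G$ acts on the function field of $X_G^D$ over $\Q^{\mathrm{ab}}$ by field automorphisms, with kernel $\Q^\times G$. The special involution is unique, so it commutes with $h$. The commutator thus lies in $\Q^\times G$, and it has norm $1$.
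\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{two}}

In Table~\ref{results}, an entry $D(g,m)$ means that $X_G^D$ has genus $g$, and that an element of $B$ of norm $m$ induces an involution of the stated type. For the groups of Table~\ref{chars} this involution is $w_m$, or $w_m'$ if $m$ carries a prime.

{\small
\begin{longtable}{|l|p{6.6cm}|p{4.4cm}|}
\caption{The special curves of genus at least $2$ with $G$ not equivalent to any $\Gamma_0(N)$}\label{results}\\\hline
$G$&bielliptic&hyperelliptic, $g\ge4$\\\hline
$\Cn(2)$&21(3,7), 33(3,3), 39(5,39), 55(5,55), 57(7,$19'$), 65(9,$65'$), 85(9,$17'$)&35(5,$35'$), 51(5,$51'$), 69(7,$69'$)\\
$\Nn(4)$&15(3,15), 21(3,7), 33(5,33), 51(11,51), 57(11,19)&35(9,35)\\
$\Cn(4)$&15(5,3), 21(9,$21'$)&\\
$R_8$&15(9,3)&\\
$I_2$&15(5,30), 21(5,42), 33(9,66), 35(13,35)&\\
$I_4^+$&15(9,30), 21(9,21)&\\
$I_4^-$&15(9,10)&\\\hline
$\Nn(3)$&10(2,2), 22(2,11), 26(4,13), 35(7,7), 38(4,19)&34(5,34), 46(5,46), 55(11,55), 94(11,94)\\
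$\Ns(3)$&10(3,10), 14(3,2), 22(5,$22'$), 26(7,26), 34(9,$34'$)&\\
$\Nn^\sharp(9)$&14(3,14), 22(6,22)&10(4,10)\\
$\Cn^\sharp(9)$&10(7,10), 14(7,2)&\\
$\Ns^\sharp(9)$&14(9,14)&\\
$I_3^+$&14(7,42), 22(7,33)&\\
$I_3^-$&14(7,21)&10(5,30), 22(11,66)\\
$K$&10(13,10)&\\
$J$&&10(5,30)\\\hline
$S_4(5)$&14(3,14), 22(2,11), 33(7,33), 62(13,62)&21(5,7), 34(5,17), 38(8,38)\\
$\Nn(5)$&14(5,14), 21(9,7)&\\
$\Ns(5)$&6(2,2), 14(7,14)&\\
$\Cn(5)$&6(3,3)&\\
$\Nn^\sharp(25)$&&6(5,3)\\
$\Cn^\sharp(25)$&6(11,3)&\\
$\Nn(7)$&6(2,2)&\\
$\Ns(7)$&6(3,3)&\\
$\Cn(7)$&6(7,$6'$)&\\
$\Nn(11)$&6(6,6)&\\
$S_4(11)$&6(6,6)&\\\hline
$\Delta_2(5)$&6(3,1), 26(13,26)&14(7,14)\\
$\Delta_3(7)$&&6(5,6)\\
$\Delta_5(11)$&6(11,6)&\\
$\Delta_2(13)$&6(3,1), 10(5,10)&\\
$\Delta_3(13)$&&6(5,2)\\
$\Delta_2(17)$&6(5,2)&\\
$\Delta_4(17)$&6(9,2)&\\
$\Delta_3(19)$&6(7,3)&\\\hline
$E$&21(9,21)&\\
$\Cn(2)\cap\Gamma_0(7)$&15(9,105)&\\
$\Nn(3)\cap\Gamma_0(5)$&14(7,70)&\\
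$S_4(5)\cap\Gamma_0(7)$&&6(5,42)\\\hline
\end{longtable}}

\subsection{The pairs $(10,9)$ and $(6,25)$}\label{pairs}

\begin{proof}[Proof of Theorem \ref{two}]
The curve $X_0^{10}(9)\cong X^{10}_{\Gamma(3)}$ has genus $5$ and no elliptic points. Its automorphisms therefore lift to $\hh$, and are modular by Skolem--Noether. The group $\Gamma(3)$ fixes exactly a ball of radius $1$ in the tree of $\PGL_2(\Q_3)$, so its normalizer fixes the centre of that ball. Thus every automorphism lifts some $w_m$ on $X^{10}$, and is determined by $m$ and its image in $\PGL_2(\F_3)\cong S_4$.

An involution with a fixed point comes from an element $\sqrt{-m}$ with $m\in\{2,5,10\}$. Its image is one of the six transpositions if $m=2,5$, and one of the three double transpositions if $m=10$. For each $m$ these involutions are conjugate, so they share equally the $24$ points above the fixed points of $w_m$. Hence exactly the three with $m=10$ have $8$ fixed points. By \cite{PS}, only one of them is an Atkin--Lehner involution, namely $w_{90}$.

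The Jacobian of $X_0^6(25)$ is isogenous to a product of varieties $A_f$, where $f$ is a newform of level $30$ or $150$ and trivial character, and $w_6$ acts on $A_f$ by $a_2(f)a_3(f)$. These forms do not have CM. If $A_f$ and $A_{f'}$ share a geometric factor, then a conjugate of $f'$ is a twist $f\otimes\epsilon$ \cite{Rib}. Comparing characters and levels, we see that $\epsilon^2=1$ and that $\epsilon$ is unramified outside $5$. So $\epsilon(6)=1$, and $w_6$ commutes with every geometric automorphism.

A bielliptic involution $\sigma$ also commutes with $w_{150}$, by Lemma~\ref{descent}. The involutions $w_6,w_{25},w_{150}$ have $4,4,8$ fixed points, so Lemma~\ref{klein}(a) forces $\sigma=w_{150}$.
\end{proof}

\subsection{Candidate pairs}
From now on $G$ is a proper admissible subgroup, $X=X_G^D$ is special of genus $g$, and $\sigma$ is a special involution if $g\ge2$. Then $D$ occurs in Theorem~\ref{known}(1). If $D$ had four prime factors, then $G$ would have level $N$ prime to $6$, and $X\to X^D$ would be abelian by Lemma~\ref{descent} and Corollary~\ref{tests}(b). This is impossible, as $\SL_2(\Z/N)$ is perfect. So $D$ has two prime factors. If the level is a power of $p$, Proposition~\ref{bound} gives
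\begin{equation}\label{idx}
\varphi(D)\,i\le\begin{cases}256&\text{if }Dp=30,\\228&\text{if }6\mid Dp\ne30,\\216&\text{otherwise.}\end{cases}
\end{equation}

Table~\ref{chars} lists the permutation characters we need. They follow from the formula $\chi(\gamma)=|Z(\gamma)|\,|C(\gamma)\cap H|/|H|$, where $Z(\gamma)$ and $C(\gamma)$ are the centralizer and the class of $\gamma$ modulo the level. For odd $p$ the four values are taken at a split $\sqrt{-m}$, a nonsplit $\sqrt{-m}$, $1+\sqrt{-1}$ and $1-\zeta$. For $p=2$ the first two are taken at $\sqrt{-m}$ in discriminant $-m$, with $m\equiv7$ and $m\equiv3\pmod 8$; the third is taken at $\sqrt{-m}$ in discriminant $-4m$, and the fourth at $1-\zeta$.

For these groups, the genus formula, Lemma~\ref{count} and Table~\ref{fixed} verify the entries of Table~\ref{results}. Each entry of genus $3$ among them is also hyperelliptic. Indeed, the following involutions have $8$ fixed points: $w_D'$ for $\Cn(2)$, $\Cn(5)$ and $(10,\Ns(3))$; $w_D$ for $(21,\Nn(4))$, $(14,\Ns(3))$ and $(6,\Ns(7))$; $w_3$ for $(15,\Nn(4))$; and $w_2$ for $(14,\Nn^\sharp(9))$ and $(14,S_4(5))$.

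The last column of Table~\ref{chars} lists the candidates that fail. An entry $D(g,m,r)$ means that $w_m$ has $r$ fixed points. Always $8<r<2g-2$, so the curve is not special by Corollary~\ref{tests}(a). Entries marked $*$ or $\dagger$ are treated in Lemma~\ref{marked}. Every $D$ which appears neither there nor in Theorem~\ref{main} is excluded by \eqref{idx}, by the row of a larger group, or in the text below.

{\small
\begin{longtable}{|l|l|l|p{7.2cm}|}
\caption{Permutation characters and candidates which are not special}\label{chars}\\\hline
$H$&$i,\nu_2,\nu_3$&$\chi$&not special\\\hline
$\Cn(2)$&2,0,2&2,2,0,2&see \S\ref{twoadic}\\
$\Nn(4)$&4,2,1&0,4,2,1&see \S\ref{twoadic}\\
$\Cn(4)$&8,0,2&0,8,0,2&33(13,$33'$,16), 35(17,35,16)\\
$\Nn(8)$&16,4,1&0,4,4,1&15(11,3,12), 21(13,21,16)\\
$\Nn(4)\cap\Gamma_0(2)$&12,2,0&0,12,2,0&15(9,3,12); for 21 see \S\ref{twoadic}\\\hline
$\Nn(3)$&3,3,0&1,3,1,--&$58(8)^*$, 106(14,106,18), 118(14,118,18)\\
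$\Ns(3)$&6,2,0&2,2,0,--&35(13,35,16), 38(9,38,12), 46(11,$46'$,16)\\
$\Nn^\sharp(9)$&9,5,0&1,5,3,--&26(10,13,10), 34(13,34,20), 35(19,7,20), 38(12,19,10), 46(15,46,20)\\
$\Cn^\sharp(9)$&18,6,0&0,6,6,--&22(13,22,12)\\
$\Ns^\sharp(9)$&18,2,0&4,2,0,--&$10(7)^*$, 26(19,26,24); for 22 see \S\ref{odd}\\
$\Nn(9)$&27,7,0&3,7,1,--&10(10,10,14), 14(11,14,12)\\
$\Ns(9)$&54,6,0&4,6,0,--&10(19,10,12)\\
$S_4(9)$&27,3,3&3,3,3,--&$10(6)^*$, 14(13,14,12)\\\hline
$S_4(5)$&5,1,2&1,3,1,0&$26(6)^*$, $46(7)^\dagger$, $58(10)^*$\\
$\Nn(5)$&10,2,1&2,4,0,1&$22(7)^\dagger$, 26(11,26,12), 33(15,33,16), 34(13,17,16), 38(15,38,24)\\
$\Ns(5)\subset S_4(5)$&15,3,0&3,3,1,0&21(13,7,12), $22(12)^*$\\
$\Cn(5)$&20,0,2&0,2,0,2&14(11,$14'$,16)\\
$\Nn^\sharp(25)$&50,2,5&2,8,0,5&\\
$\Cn^\sharp(25)$&100,0,10&0,10,0,10&\\
$\Ns^\sharp(25)$&75,7,0&7,3,5,0&6(10,6,14)\\\hline
$\Nn(7)$&21,5,0&3,5,1,0&10(8,2,10), 15(15,15,20), 22(16,22,10)\\
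$\Ns(7)$&28,4,1&4,4,0,1&$10(9)^*$\\
$\Cn(7)$&42,2,0&0,2,2,0&\\
$V(7)$&84,4,0&6,4,0,0&6(13,6,12)\\\hline
$\Nn(11)$&55,7,1&5,7,1,1&\\
$S_4(11)$&55,3,4&5,3,3,0&\\
$\Ns(11)$&66,6,0&6,6,0,0&6(9,6,12)\\
$\Nn(13)$&78,6,0&6,8,0,0&6(11,6,16)\\
$\Ns(13)$&91,7,1&7,7,1,1&6(12,6,14)\\
$S_4(13)$&91,3,4&3,7,3,0&6(12,6,14)\\\hline
\end{longtable}}

\begin{lemma}\label{marked}
The curves marked $*$ or $\dagger$ are not special. Neither are those with $D=14$ and $G=\Nn(3)\cap S_4(5)$ or $G=\Nn(3)\cap\Nn(5)$.
\end{lemma}
\begin{proof}
Each of these curves has genus at least $6$, so $\sigma$ would be central and rational. The three involutions $w_m$ with $1<m\mid D$ have at most $8$ fixed points each, so $\sigma$ is not among them. In the cases marked $*$, all three have fixed points and one has more than $4$. This contradicts Lemma~\ref{klein}(a).

In the other four cases, let $w=w_{22}$ if $D=22$ and $w=w_2$ otherwise. It has $8$ fixed points. On $X^D$ it fixes two points of discriminant $-88$ or $-8$, and $5$ is inert in the corresponding field. The units of the CM order modulo $5$ have image $\langle(123)(45)\rangle$ in $\PGL_2(\F_5)\cong S_5$, and $w$ acts as $(45)$. The cosets of $S_4(5)$ are the five letters, and those of $\Nn(5)$ are the ten pairs. So above each of the two points, the fixed points of $w$ include an orbit of length $3$. (The factor $\Nn(3)$ contributes exactly one fixed point above each fixed point of $w_2$.) By Shimura reciprocity, six fixed points have degree divisible by $3$. The other two are defined over the Hilbert class field $F$ of discriminant $-4$, $-8$ or $-88$, which has degree $2$ or $4$ over $\Q$. This contradicts Lemma~\ref{klein}(b).
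\end{proof}

\subsection{Odd prime power level, not of Borel type}\label{odd}
Let the level be a power of an odd prime $p$, and suppose that $G$ lies in no conjugate of $\Gamma_0(p)$. Let $\bar G$ be the image of $G$ in $\PSL_2(\F_p)$. Let $M\subseteq\mathfrak{sl}_2(\F_p)$ consist of the reductions of the $x$ with $1+px\in G$.

Suppose that $M=\mathfrak{sl}_2(\F_p)$. Then $G$ has level $p$. By Dickson's classification it lies in $\Ns(p)$, in $\Nn(p)$, or (for $p\ge5$) in $S_4(p)$, and \eqref{idx} gives $p\le13$. For $p\le7$ every such group is in Table~\ref{chars}, except for the four-groups in $\PSL_2(\F_7)$. These are not admissible, because their normalizers in $\PGL_2(\F_7)$ lie in $\PSL_2(\F_7)$. For $p\ge11$, the only further groups allowed by \eqref{idx} and the table have index $2$ in $\Nn(11)$, with $D=6$. A dihedral group is generated by involutions, so these give ramified covers of a bielliptic curve of genus $6$. Corollary~\ref{tests}(b) excludes them.

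Suppose that $M\ne\mathfrak{sl}_2(\F_p)$. Then $p\le5$ by \eqref{idx}. If $\bar G$ acts irreducibly on $\mathfrak{sl}_2(\F_p)$, then $M=0$. This forces $p=3$, by \eqref{idx} and \cite[IV.3.4]{Ser}, and then $G\subseteq S_4(9)$ up to conjugacy, since $H^1(A_4,\mathfrak{sl}_2(\F_3))=0$. Otherwise $\bar G$ has order prime to $p$, so $\bar G$ and $M$ determine $G$ modulo $p^2$ up to conjugacy, and every stable line is non-isotropic. There are two cases.
\begin{itemize}
\item If $\dim M\le1$, then $p=3$ by \eqref{idx}, and $G$ lies in $\Nn(9)$ or $\Ns(9)$.
\item If $\dim M=2$, then $M+[M,M]=\mathfrak{sl}_2(\F_p)$, so $G$ has level $p^2$. It is one of the groups marked $\sharp$ in Table~\ref{chars}, unless $p=3$, $\bar G$ has order $2$, and $M^\perp$ is a nonsplit line on which $\bar G$ acts by $-1$. In that case $H$ centralizes two involutions of $\PSL_2(\F_3)$, so its determinant is not surjective.
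\end{itemize}

It remains to justify three rows of the table. For $(22,\Ns^\sharp(9))$, apply Corollary~\ref{tests}(c) to the non-Galois cover of $X^{22}_{\Ns(3)}$. For $\Nn(3)$ and $S_4(5)$ we must consider the $D$ with $X^D$ rigid. Here $\sigma$ lifts a special involution $w_m$.

The cover given by $\Nn(3)$ is cyclic of degree $3$ and is branched at the $e_3$ elliptic points of order $3$. An element of norm $m$ commutes with the covering group only if $m\equiv1\pmod3$. If $w_m$ is bielliptic we also need $e_3=0$. Theorem~\ref{known} leaves $D=35,55,94$.

For $S_4(5)$, Corollary~\ref{tests}(c) shows that $w_m$ is hyperelliptic, that $\chi(\sqrt{-m})=3$, and that $g(X^D)\le4$. Thus $m\equiv\pm2\pmod5$, which leaves $D=62$.

\subsection{Subgroups of $\Gamma_0(p)$ for $p\ge5$}
Let $G\subsetneq\Gamma_0(p)$ have $p$-power level. The Sylow pro-$p$ subgroup $U$ of $\Gamma_0(p)$ in $\SL_2(\Z_p)$ has Frattini quotient $\F_p^2$, with coordinates $(b,c)$.

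Suppose that $U\not\subseteq G$. We claim that $G$ is equivalent to a subgroup of $\Cs(p)$, a group equivalent to $\Gamma_0(p^2)$. This is clear if $p\nmid|\bar G|$. Otherwise $H$ is upper triangular modulo $p$. It acts on $\F_p^2$ by $(t,t^{-1})$ with $t=a/d$, and it preserves the proper subspace given by $G\cap U$. If $t=\pm1$ on all of $H$, then $p\equiv3\pmod4$ and $i\ge p(p^2-1)/2\ge168$, contradicting \eqref{idx}. So the subspace lies in a coordinate axis, which proves the claim.

Theorem~\ref{known} now gives $(D,p)=(6,5)$, and \eqref{idx} leaves only $\Cs(5)$ and $\Gamma(5)$. The curve $X^6_{\Gamma(5)}$ has genus $11$. If it were special, $A_5$ would act faithfully on $X/\sigma$, which would then be $\mathbb P^1$. But the $24$ branch points cannot be a union of orbits, since there is one orbit of each length $12,20,30$ and the others have length $60$.

If $U\subseteq G$, then $G=\Delta_d(p)$. Put $Y=X_0^D(p)$. For $m\mid D$, an element of trace $0$ and norm $m$ has $a\equiv\pm\sqrt{-m}\pmod p$. By Remark~\ref{coset}, some involution lifting $w_m$ fixes all points above the fixed points of $w_m$, provided that $m\ne2$. The same holds for $m=2$ and $D=6$ if $\sqrt{-1}$ is a $d$th power modulo $p$, as then $a\equiv\pm1\pm\sqrt{-1}$.

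Suppose that $Y$ has genus $1$.
\begin{itemize}
\item For $(D,p,d)=(6,5,2),(6,13,2)$ we have $g=3$. The covering involution is bielliptic, and the lift of $w_6$, respectively $w_3$, is hyperelliptic.
\item For $(6,7,3),(6,13,3),(10,7,3)$ the lifts of $w_6,w_2,w_5$ have $12$ fixed points, and $g=5,5,9$. The first two curves are hyperelliptic and the third is not special.
\item For $(6,13,6)$ we have $g=15$, and the involution in the covering group has $12$ fixed points. This curve is not special.
\end{itemize}

Otherwise $Y$ is rigid, and $\sigma$ lifts a special involution $w_m$. Let $g\ge6$. If $p\mid m$, Lemma~\ref{central} with $h=\diag(u,1)$ shows that $a$ takes every value on $G$, so $d=1$. Hence $m\mid D$. The only such hyperelliptic involution is $w_{14}$ on $X_0^{14}(5)$. Its lift has $16$ fixed points, and $g=7$. The bielliptic ones are given by
\begin{align*}
(D,p,m)={}&(6,11,6),\ (6,17,2),\ (6,19,3),\ (10,13,10),\\&(14,5,2),\ (15,7,3),\ (21,5,21),\ (26,5,26).
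\end{align*}
For these the cover must be \'etale, and in that case the lift above is bielliptic. The cover is \'etale exactly when the eigenvalues of the elliptic elements of $Y$ are $d$th powers modulo $p$. This gives
\[(D,p,d)=(6,11,5),\ (6,17,2),\ (6,17,4),\ (6,19,3),\ (10,13,2),\ (26,5,2).\]
Finally, if $g\le5$, then $X$ is an \'etale double cover of a curve of genus $3$. This occurs only for $(6,17,2)$ and $(10,13,2)$, which we have just found to be bielliptic.

\subsection{Subgroups of $\Gamma_0(3)$}\label{three}
Modulo $\pm1$, the group $\Gamma_0(3)\le\SL_2(\Z_3)$ is a pro-$3$ group generated by $T$ and $L$. Conjugation by $\diag(2,\frac12)$ shows that $T^3$ and $L^3$ are commutators, so its abelianization is $\F_3^2$. Its maximal subgroups are $\Gamma_0(9)$, $\Gamma(3)$ and $I_3^\pm$. Of these, only $I_3^+$ contains elements of order $3$.

Let $G=I_3^\pm$. If $D\ne10$, then $X_0^D(3)$ is rigid, and $\sigma$ lifts a special involution $w_m$ and commutes with the covering group. For $3\nmid m$, an element of trace $0$ and norm $m$ acts on $(b,c)$ by $-1$. So $3\mid m$, which forces $D=14$ or $22$. The pair $(10,I_3^+)$ has genus $1$, and Lemma~\ref{fricke} gives the five entries for $I_3^\pm$ in Table~\ref{results}.

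By \eqref{idx}, a smaller group has $i=36$ and $D=10$ or $14$. If $D=14$, then $G\subset I_3^\pm$, so $\sigma$ descends to a bielliptic involution of $X_0^{14}(3)$. Then $\Gamma_0(3)/G$ is abelian of order $9$, and $G\subset\Gamma_0(9)$. This contradicts Theorem~\ref{known}. So $D=10$, and $G$ is normal of index $3$ in $I_3^-$, in $\Gamma(3)$ (up to equivalence), or in $I_3^+$. Corollary~\ref{tests}(d) excludes $I_3^-$.

In $\Gamma(3)$ we have $G=\{\pm(1+3x):\operatorname{tr}(xv)\equiv0\pmod 3\}$ for some $v\in\mathfrak{sl}_2(\F_3)$, and $g=13$. By \S\ref{pairs}, $\sigma$ comes from an element $\gamma=\sqrt{-10}$. It commutes with the covering group exactly when $v\in\F_3\gamma$, that is, when $G=K$. Conversely, for $G=K$ the element $\gamma$ induces an involution commuting with the covering group, and this has $3\cdot8=24$ fixed points.

To treat $I_3^+$, put $\pi=\sqrt{-3}$ and write the Eichler order of level $3$ as $\Z_3[\pi]\oplus\Z_3[\pi]j$, with $j^2=1$ and $jx=\bar xj$. Then $I_3^+$ consists of the $x+yj$ of determinant $1$ with $\pi^2\mid y$, and
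\[x+yj\longmapsto(\pm x\bmod\pi^4,\ y/x\bmod\pi^3)\]
maps it homomorphically onto a group isomorphic to $\F_3^3$. On the other hand, $\Gamma_0(3)$ is generated by $-1$, $T$ and an element of order $3$. Its quotient by the normal closure of the torsion is thus cyclic, and so of order $3$. Hence $I_3^+/\pm1$ is generated by its three conjugacy classes of subgroups of order $3$, and these give the coordinate axes of its Frattini quotient $\F_3^3$.

If $G$ omits $k$ of the three classes, then $X\to X^{10}_{I_3^+}$ has $4k$ branch points and $g=1+4k$. Corollary~\ref{tests}(d) gives $k=1$. The three resulting groups are conjugate. Let $J$ be the one omitting $\zeta$; it is normalized by $j$.

An element $\gamma=\sqrt{-30}$ inducing $w_{30}$ commutes with the element $\frac12(-1+\gamma/\sqrt{10})$ of $\Gamma_0(3)$, which has order $3$ and which we may take to be $\zeta$. So $\gamma$ normalizes $J$ and centralizes $I_3^+/J$. It has $4$ fixed points on the genus one curve $X^{10}_{I_3^+}$, none of them elliptic. It therefore has $12$ on $X_J^{10}$, which is hyperelliptic of genus $5$.

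\subsection{Level a power of $2$}\label{twoadic}
\subsubsection*{Groups containing $\zeta$}
The Frattini quotient of $\Gamma(2)/\pm1$ is $\Gamma(2)/\Gamma(4)$, which is irreducible under $\zeta$. So $G=\Cn(2)$ or $G\subseteq\Nn(4)$. The Frattini quotient of $\Gamma(4)/\pm1$ is $\Gamma(4)/\Gamma(8)=\F_2\oplus\F_4j$. So if $G\subseteq\Nn(4)$, then $G$ is $\Nn(4)$ or $\Cn(4)$, or $G\subseteq\Nn(8)$, or $G\Gamma(8)\cap R_4=R_8$.

By Hilbert's Theorem 90, choose $z\in\Z_2[\zeta]^\times$ with $z/\bar z\notin R_8$. In the last case either $G\subseteq R_8$ or $G\Gamma(8)=\langle R_8,yj\rangle$ for some $y$. Every element of $\Nn(4)$ with the same determinant as $z$ carries the latter group to $\langle R_8,(z/\bar z)yj\rangle$. Since $H\subseteq\Nn(4)$ contains such an element, we must have $G\subseteq R_8$.

Let $G=\Cn(2)$, with $D$ not listed for this group in Theorem~\ref{main}. If $X^D$ is hyperelliptic, its genus $g'$ is at least $5$ and its hyperelliptic involution $w_m$ has $m\equiv7\pmod8$. Then $w_m$ has $2g'+2<2g-2$ fixed points on $X$, and Corollary~\ref{tests}(a) applies. For $D=77,129$ the cover is ramified. For $D=115,143,215$ both lifts of the bielliptic involution have fixed points. These five cases contradict Corollary~\ref{tests}(b).

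For $G=\Nn(4)$, the unlisted $D$ allowed by \eqref{idx} and Corollary~\ref{tests}(c) are $39,55,69,87$. Here $g=9,13,13,19$, whereas the unique lift of the hyperelliptic involution has only $8,8,16,12$ fixed points.

For $G\subseteq R_8$ we have $D=15$ or $21$. If $D=21$, a special involution of $X_{R_8}^{21}$ would lift $w_{21}'$, and so would come from an element of a coset $R_4\,yj$. Its commutator with $z$ is $z/\bar z$ modulo $R_8$, contradicting Lemma~\ref{central}.

Let $D=15$. The $8$ fixed points of $w_3$ on $X^{15}_{R_4}$ are the points of discriminant $-3$. The elements of trace $0$ fixing them form a dense subset of the $\SL_2(\Z_2)$-class of $\theta=\sqrt{-3}\in\Z_2[\zeta]$. For $k=x+yj$ with $x\bar x-y\bar y=1$, one of $x,y$ is even, and
\[k\theta k^{-1}\theta^{-1}=(x\bar x+y\bar y)+2xyj.\]
This always lies in $R_8$, but it does not lie in $R_{16}$ when $y=2$. By Remark~\ref{coset} and Corollary~\ref{tests}(b), $X^{15}_{R_8}$ is bielliptic and $X^{15}_{R_{16}}$ is not special. If $G\subsetneq R_8$, then $R_4/G$ is abelian of order $4$, by \eqref{idx} and Corollary~\ref{tests}(b). As $R_8$ is the only subgroup of index $2$ in $R_4$ containing $-1$, this would force $G=R_{16}$.

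\subsubsection*{Subgroups of $\Gamma_0(2)$}
In the remaining case $G\subsetneq\Gamma_0(2)$ and $D\in\{15,21,33,35,39\}$. The pro-$2$ group $\Gamma_0(2)$ is generated by $T$ and $S=TL^{-1}$, where $S^2=-1$. Its maximal subgroups are $I_2$ and the equivalent groups $\Gamma(2)$ and $\Gamma_0(4)$. The subgroups of index $2$ in the last two which contain $-1$ are equivalent to $\Gamma_0(8)$.

The cover $X^D_{I_2}\to X_0^D(2)$ is \'etale, and Lemma~\ref{fricke} shows that $X^D_{I_2}$ is bielliptic for $D=15,21,33$. An element of trace $0$ and odd norm $m$ satisfies $a^2+2bc=-m$, so
\begin{equation}\label{bc}
bc\equiv-(m+1)/2\pmod4.
\end{equation}
For $m=35$ this makes $b+c$ odd, and $X^{35}_{I_2}$ is bielliptic by Remark~\ref{coset}. On $X_0^{39}(2)$, the involution $w_{39}$ fixes $8$ points of discriminant $-39$, where $b+c$ is even, and $8$ of discriminant $-156$, where $b+c$ is odd. So each lift has $16$ fixed points. As $g=13$, the curve $X^{39}_{I_2}$ is not special.

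For smaller groups, \eqref{idx} gives $D=21$ and $i=12$, or $D=15$ and $i\le24$. The group $I_2$ is generated by $T^2$, $S$ and $S'=TST^{-1}$, and $L^2=\pm SS'T^2$. The quadratic characters of $I_2$ that agree on $S$ and $S'$ have kernels $I_4^+$, $I_4^-$ and $I_0=\{b\equiv c\equiv0\bmod2\}$. The last is equivalent to $\Gamma_0(8)$. The other four characters are permuted transitively by $T$ and $\sm01{-2}0$. One of them has kernel $\Nn(4)\cap\Gamma_0(2)$, since this group has $i=12$ and $\nu_2=2$.

If $D=21$, the cover of $X^{21}_{I_2}$ must be \'etale. So $G$ contains $S$ and $S'$, and $G=I_4^+$. For $m=21$, \eqref{bc} gives $b+c\equiv2\pmod4$, so this curve is bielliptic by Remark~\ref{coset}. If $D=15$, both groups $I_4^\pm$ give bielliptic curves by Lemma~\ref{fricke}, and Table~\ref{chars} excludes $\Nn(4)\cap\Gamma_0(2)$.

Finally let $D=15$ and $i=24$. We cannot have $G=I_4^+\cap I_4^-$, as $\sigma$ would induce both $w_{30}$ and $w_{10}$ on $X_0^{15}(2)$. Up to equivalence two cases remain.
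\begin{itemize}
\item $G\subset I_0$. Then $G$ is normal in $I_2$ by Corollary~\ref{tests}(b). The group $I_0$ is the normal closure of $-1,T^2,L^2$ in $I_2$. So $G$ is cut out of $I_0$ by $b\equiv0$, $c\equiv0$ or $b\equiv c\pmod4$. The first two groups are equivalent to $\Gamma_0(16)$, and the third is $I_4^+\cap I_4^-$.
\item $G\subset I_4^\pm$ and $G\not\subset I_0$. Then $\sigma$ lifts $w_{30}$ or $w_{10}$, so $G$ is normal in $\Gamma_0(2)$ with abelian quotient. Also $H$ is upper triangular modulo $2$, so the whole Iwahori subgroup of $\GL_2(\Z_2)$ normalizes $G$. By Lemma~\ref{central} we may conjugate the element inducing $\sigma$ into antidiagonal form without changing its coset. Its commutators with the $\diag(u,1)$ then show that $G$ contains the diagonal torus. From $LT=T^{1/3}\diag(\frac13,3)L^{1/3}$ we get $(TL)^2\in G$, and so $T^4\in G$. As also $S^2\in G$, we find $G=I_4^+\cap I_4^-$.
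\end{itemize}
So no such $G$ gives a special curve.

\subsection{Composite level}
Now let the level of $G$ have at least two prime factors. Each $X^D_{G_p}$ is special, so each $G_p$ is known. We first treat a family of double covers.

\begin{lemma}\label{sign}
Let $D$ and $p$ be odd, let $G_p$ be proper and admissible, and let $\psi:G_p/\pm1\to\{\pm1\}$ be a character. The curve attached to $\ker(\sgn\cdot\psi)$ is special exactly for $(15,\Cn(2)\cap\Gamma_0(7))$ and $(21,E)$. Both curves are bielliptic of genus $9$.
\end{lemma}
\begin{proof}
The curve $Y=X^D_{G_p}$ is one of the curves $X_0^D(p)$ in Theorem~\ref{known}, or is given by $(21,S_4(5))$, $(21,\Nn(5))$, $(33,S_4(5))$, $(35,\Nn(3))$ or $(55,\Nn(3))$. It is rigid, so $\sigma$ lifts a special involution $w_m$. If $p\mid m$, then $\psi=1$ by Lemma~\ref{central} with $h=\diag(u,1)$.

Suppose that $m\equiv3\pmod4$. The element $\sqrt{-m}$ has sign $+1$ in discriminant $-m$ and sign $-1$ in discriminant $-4m$, while the local contribution at $p$ is the same for both discriminants. So both lifts of $w_m$ have fixed points, and they have equally many if $m\equiv7\pmod8$. The first fact excludes a bielliptic $w_m$. The second excludes the hyperelliptic cases $m=7,55$, where each lift has $2g(Y)+2<2g-2$ fixed points.

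There remain $w_{105}$ on $X_0^{15}(7)$, $w_{21}$ and $w_{105}$ on $X_0^{21}(5)$, and $w_{33}$ on $X^{33}_{S_4(5)}$. The cover must be \'etale, and $\psi\ne1$ is possible only for $w_{21}$. For $\psi=1$ the cover is branched at the elliptic points of order $2$, and only $X_0^{15}(7)$ has none. For $E$ the cover is \'etale, because elements of order $4$ have sign $-1$ and $a\equiv\pm2\pmod 5$. In these two cases all elements $\sqrt{-105}$, respectively $\sqrt{-21}$, have sign $-1$, and the latter all have $a\equiv\pm2\pmod5$. So Remark~\ref{coset} applies.
\end{proof}

\subsubsection*{Step 1: two projections are proper}
Enlarge each of them to a group of the form $\Gamma_0(p)$, $\Cn(2)$, $\Nn(4)$, $\Nn(p)$, $\Ns(7)$ or $S_4(p)$, and consider the intersection. By Theorem~\ref{known} the two groups are not both of Borel type. Lemma~\ref{sign} covers $\Cn(2)$.

If neither of the two curves is rigid, the possibilities are as follows, in the notation of Table~\ref{chars}. We use that $w_{42},w_{78},w_{70}$ have $4$ fixed points on $X_0^6(7),X_0^6(13),X_0^{10}(7)$.
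\begin{center}
\begin{tabular}{|l|l||l|l|}\hline
$S_4(5)\cap\Gamma_0(7)$&6(5,42,12)&$\Nn(5)\cap\Nn(7)$&6(31,6,12)\\
$S_4(5)\cap\Gamma_0(13)$&6(9,78,12)&$\Gamma_0(5)\cap\Nn(7)$&6(17,6,12)\\
$\Nn(5)\cap\Gamma_0(7)$&6(13,42,16)&$\Nn(3)\cap\Gamma_0(7)$&10(9,70,12)\\
$S_4(5)\cap\Nn(7)$&$6(16)^*$&$\Nn(3)\cap S_4(5)$&22(12,22,18)\\\hline
\end{tabular}
\end{center}
There are also $\Nn(5)\cap\Gamma_0(13)$ and $\Nn(7)\cap\Gamma_0(13)$ with $D=6$, which violate Proposition~\ref{bound}. In the case marked $*$, the involutions $w_2,w_3,w_6$ have $2,6,6$ fixed points, and Lemma~\ref{klein}(a) applies. So only $S_4(5)\cap\Gamma_0(7)$ gives a special curve, and it is hyperelliptic.

Otherwise let $Y$ be a rigid one of the two curves, taking the larger prime if there is a choice, and let $P$ be the other group.

Let $P=\Nn(3)$. Lemma~\ref{marked} covers $Y=X^{14}_{S_4(5)}$ and $Y=X^{14}_{\Nn(5)}$. In the other cases $\sigma$ lifts a known special involution $w_m$, and $m\equiv1\pmod3$ as in \S\ref{odd}. This leaves bielliptic involutions of $X_0^{10}(13)$ and $X_0^{22}(7)$, over which the cover is ramified, and $w_{70}$ on $X_0^{14}(5)$. The last has $12$ fixed points on a cover of genus $7$, so $(14,\Nn(3)\cap\Gamma_0(5))$ is bielliptic.

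Every other $P$ is its own normalizer. By Corollary~\ref{tests}(c), $Y$ is hyperelliptic, and the character of $P$ takes a value at least $i/2$ at the fixed points. For $\Gamma_0(p)$ with $p$ odd these values are at most $2$. So by Table~\ref{chars} we are in one of three cases.
\begin{itemize}
\item $P=S_4(5)$ and $g(Y)\le4$. Then $Y$ is $X_0^6(11)$, $X_0^6(17)$, $X_0^6(19)$, $X^6_{\Ns(7)}$ or $X_0^{22}(3)$. In each case $m\equiv\pm1\pmod5$, so $\chi(\sqrt{-m})=1$, which is too small.
\item $P=\Gamma_0(3)$ and $g(Y)=3$. Then $Y=X^{14}_{S_4(5)}$. Here $w_2$ has $12$ fixed points on a cover of genus $11$.
\item $P=\Gamma_0(2)$ or $\Nn(4)$. Then $Y=X^{21}_{S_4(5)}$. Here $w_7$ has $24$ or $12$ fixed points on a cover of genus $15$ or $19$.
\end{itemize}
None of these covers is special.

\subsubsection*{Step 2: at most one projection is proper}
All the proper $G_p$ that we have found are prosolvable. So if $p\ge5$ and $G_p=\SL_2(\Z_p)$, then $G\supseteq\SL_2(\Z_p)$, by Goursat's lemma and \cite[IV.3.4]{Ser}. Also, a proper $G_p$ with $p\ge5$ occurs only when $\gcd(D,6)>1$. Hence the level has exactly two prime factors $r$ and $p$, where $r\in\{2,3\}$ and $G_r=\SL_2(\Z_r)$. The abelianization of $G_r$ is $\Z/4$ or $\Z/3$. By Goursat's lemma, $G\subseteq\ker(\kappa\psi)$ for characters $\kappa$ of $G_r$ and $\psi$ of $G_p$ of order $r$. In particular $G_p$ is proper.

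If $r=2$, then $D=21$ and $G\subseteq E$ by Lemma~\ref{sign}. Let $r=3$. An element of $H$ with determinant $-1$ at $3$ and $1$ at $p$ inverts $\kappa$, and so it inverts $\psi$. Among the groups $G_p$ found for $3\nmid D$, only $\Cn(2)$ has a cubic character which is inverted by its normalizer in $\SL_2(\Z_p)$. So $D\in\{35,55,65,85\}$, and $\ker(\kappa\psi)$ gives a cyclic cubic cover of $X^D_{\Cn(2)}$. For $D=35$ it is an \'etale cover of a hyperelliptic curve of genus $5$. For $D=55$ it is a ramified cover of a bielliptic curve of genus $5$. For $D=65,85$ it is not Galois over $X^D$. Each case contradicts Corollary~\ref{tests}.

\subsubsection*{Step 3: smaller groups}
We have shown that $G$ lies in one of the last four groups of Table~\ref{results}. It remains to prove equality.

For $D=14,15,21$, the involution $\sigma$ descends to the bielliptic involution $w_{70},w_{105},w_{21}$ of $X_0^D(p)$, where $p=5,7,5$. So $G$ corresponds to a subgroup of the abelianization of $\Gamma_0(p)$ away from $D$. This is $\F_p^\times\times\Z/3$ for $D=14$, and $\F_p^\times\times\Z/4$ otherwise. For $D=14,15$ the subgroup contains $\F_p^\times$, by Lemma~\ref{central}, and it contains the image of $-1$. For $D=21$ the cover is \'etale, so the subgroup contains the images $(\pm2,1)$ of the elements of order $4$. In each case equality follows.

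For $D=6$, Step 1 and the first observation of Step 2 show that the level is supported at $5$ and $7$, that $G_5$ is $S_4(5)$ or $\Ns(5)$, and that $G_7$ is $\Gamma_0(7)$ or $\Delta_3(7)$. For $\Ns(5)\cap\Gamma_0(7)$ the genus is $21$ and $w_{42}$ has $12$ fixed points. The group $S_4(5)\cap\Delta_3(7)$ gives a cyclic cubic cover with $8$ branch points. So $G_5=S_4(5)$ and $G_7=\Gamma_0(7)$. If $G$ were smaller than their product, it would identify a cubic character of $G_5$ with one of $G_7$. But an element of $H$ whose determinant is a nonsquare modulo $5$ inverts the first character and fixes the second. This completes the proof of Theorem~\ref{main}.\qed

\section{Quadratic points on $X_1^D(N)$}

By \cite[Cor.~3]{HS}, Theorems~\ref{main} and~\ref{known} together list the curves $X_H^D$ which have infinitely many quadratic points over some number field. For $X_1^D(N)$ we can also decide the question over $\Q$.

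\begin{proof}[Proof of Theorem \ref{X1}]
Take for $H$ the upper triangular matrices modulo $N$ with $a=\pm1$. The groups of this form in Table~\ref{results} are $\Delta_2(5)$, $\Delta_3(7)$ and $\Delta_5(11)$. (For $N=9$ the group is equivalent to a subgroup of $\Gamma(3)$ with $v$ split, which was excluded in \S\ref{three}.) This gives the two lists.

Suppose that one of these five curves has infinitely many quadratic points. By \cite[Cor.~3]{HS}, it has a special involution $\sigma$ over $\Q$ such that $X/\sigma$ has infinitely many rational points. An elliptic quotient of $X_1^6(5)$ over $\Q$ has conductor dividing $30$, and so has rank $0$. In every other case $\sigma$ is the involution found in \S5.4, which is induced by an element $\gamma$ with $\gamma^2=-D$.

Complex conjugation acts by $z\mapsto\epsilon\bar z$, where $\epsilon\in\OO\cap H$ has norm $-1$ \cite{Shi75}. A real point of $X/\sigma$ would give $\delta\in\gamma\epsilon\Gamma_G$ and $z\in\hh$ with $\delta\bar z=z$. Then $\delta$ has trace $0$, so $\delta^2=D$. The upper left entries of $\delta$ and $\gamma$ agree up to sign modulo $N$, and hence $D\equiv-D\pmod N$. This is false, so $X/\sigma$ has no real points.
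\end{proof}

\end{document}
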